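\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{Shapes of unit lattices from a single congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David and Shapira showed that the closure of the set of shapes of unit lattices of totally real cubic orders contains certain explicit curves in the modular surface. Dang, Gargava and Li later showed that this closure is the whole surface. We give a short elementary proof of both theorems. It rests on a family of orders whose unit groups are cut out by one linear congruence, so that a dense set of limit shapes can be written down. We also include a short proof of the theorem of David and Shapira on full escape of mass.
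\end{abstract}
\maketitle

\section{Introduction}
This paper looks for cubic orders whose units can be computed by hand and whose unit lattices nevertheless come close to any prescribed shape. We start by recalling the two questions about cubic orders that David and Shapira studied in \cite{DS}.

\subsection{Shapes of unit lattices}
Let $\cO$ be an order in a totally real cubic field with embeddings $\sigma_1,\sigma_2,\sigma_3$. Under the map
\[
\psi(\alpha)=(\log|\sigma_1(\alpha)|,\log|\sigma_2(\alpha)|,\log|\sigma_3(\alpha)|)
\]
the group $\cO^\times$ becomes a lattice in $\bR^3_0=\{x\in\bR^3: x_1+x_2+x_3=0\}$. Identify this plane with $\bC$ by a linear similarity and take a basis $z_1,z_2$ of the lattice with $z_2/z_1\in\bH$. The class of $z_2/z_1$ in $\SL_2(\bZ)\backslash\bH$ is the \emph{shape} of the unit lattice, and $\Omega$ denotes the set of all shapes that arise in this way. Renumbering the embeddings may reflect the lattice. All numberings are allowed, so $\Omega$ does not depend on the similarity. The first question is which points lie in $\overline\Omega$.

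\subsection{Escape of mass}
The image of $\cO$ under $(\sigma_1,\sigma_2,\sigma_3)$ is a lattice in $\bR^3$ of covolume $\sqrt D$, where $D$ is the discriminant of $\cO$. Scaling it by $D^{-1/6}$ gives a point $L_\cO$ of $X=\SL_3(\bR)/\SL_3(\bZ)$. Its orbit under the positive diagonal group is compact and carries an invariant probability measure $\mu_\cO$. The second question asks for families of orders with \emph{full escape of mass}, meaning that $\mu_\cO(K)\to0$ along the family for every compact $K\subset X$.

\subsection{Structure of the paper and results}
Throughout, $\omega=\frac{-1+\sqrt{-3}}2$. Our goal is the main theorem of \cite{DS}.

\begin{theorem}[{\cite[Theorem 1.4]{DS}}]\label{thm:curves}
Let $a_t,b_t$ be integers with $b_t\mid a_t^3-1$ and $a_t\mid b_t^3-1$. Assume that $\frac{\log|a_t|}{\log t}\to\tilde a$ and $\frac{\log|b_t|}{\log t}\to\tilde b$ as $t\to\infty$, where $0\le\tilde a\le\tilde b$. Then for every real $r$ with $0\le r\le\min\bigl(\frac1{3\tilde a},\frac1{\tilde b}\bigr)$, the class of
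\[
\gamma(r)=\frac{1+2r\tilde a+(1+r\tilde b+2r\tilde a)\omega}{1+r\tilde a+(r\tilde a-r\tilde b)\omega}
\]
belongs to $\overline\Omega$.
\end{theorem}

It turns out to be easier to reach all points than to follow these curves. We therefore prove the following stronger statement, which was conjectured in \cite{DS} and first proved by Dang, Gargava and Li.

\begin{theorem}[\cite{DGL25}]\label{thm:dense}
The closure of $\Omega$ is all of $\SL_2(\bZ)\backslash\bH$.
\end{theorem}

In \S\ref{sec:prelim} we prove a criterion for two units to be fundamental, and in \S\ref{sec:family} we apply it to a classical family of orders $\bZ[\theta]$. In \S\ref{sec:sub} we pass to the suborders $\bZ+\bZ n\theta+\bZ\theta^2$ and obtain the limit shapes
\[
\frac{k+11^i\rho}{5^j},\qquad\text{where }\ \rho=\frac1{1-\omega}=\frac{3+\sqrt{-3}}6,\quad i,j\ge1,\quad k\equiv1\pmod{55}.
\]
These points are already dense in $\bH$, which gives both theorems (\S\ref{sec:proofs}). No result from the works cited below is used.

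The criterion of \S\ref{sec:prelim} also gives the other theorem stated in the introduction of \cite{DS}, without the hypothesis $a\ne\pm c$ made there. Its proof, in \S\ref{sec:escape}, plays no part in the proofs above.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{DS}}]\label{thm:escape}
Let $a,b,c,d$ be integers with $ac\ne0$ and $\frac ba\ne\frac dc$, and let $h\in\bZ[x]$ be a monic cubic with $|a^3h(\frac ba)|=|c^3h(\frac dc)|=1$. For $t\in\bZ$ let $\theta$ be a root of $h_t=h+t(ax-b)(cx-d)$. If $|t|$ is large, then $h_t$ is irreducible with three real roots, and $-1$, $a\theta-b$, $c\theta-d$ generate $\bZ[\theta]^\times$. As $|t|\to\infty$, the shapes of the unit lattices tend to that of $\bZ[\omega]$, and the orders $\bZ[\theta]$ have full escape of mass.
\end{theorem}

\subsection{Comparison with earlier results}
The first curve in $\overline\Omega$ was found by Cusick \cite{Cu91}. David and Shapira prove Theorem~\ref{thm:curves} by classifying the cubics for which $\theta$ and $a\theta-b$ are units, estimating the roots while $a$ and $b$ grow with $t$, and applying Cusick's regulator bound \cite{Cu84}. Their proof shows in addition that orders of the form $\bZ[\theta]$ suffice for these curves, which ours does not. Corso and Rodriguez Hertz \cite{CRH} use related families to study the unboundedness of $\Omega$.

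The closest work is \cite{DGL25}, and we take our overall plan from it: start from a polynomial $(x+a_1)(x+a_2)(x+a_3)-1$, impose congruences on the $a_i$, and pass to a suborder. The suborders there are $\bZ+2^c3^d5^r\bZ[\theta]$. Their units are found from Cusick's bound and an analysis at each of the three primes. Density is then deduced dynamically, from diagonal invariance, a horospherical piece and a version of Margulis' banana trick. The same authors treat arbitrary degree in \cite{DGL26}. We have not had access to the full text of that paper, so our comparison is with \cite{DGL25}.

What we add is a different suborder, defined by a map to the dual numbers modulo $n$. Its units are found in one line, and its shapes are explicit enough that no dynamics is needed. The remaining ingredients are old. The polynomials go back to Cassels \cite{Ca} and to Ankeny, Brauer and Chowla \cite{ABC}. Their fundamental units are known (see \cite{Th} and \cite[Proposition 3.4]{DGL25}). Bounding $D$ by the discriminant of a unit, as we do in Lemma~\ref{lem:criterion}, is the classical idea behind \cite{Cu84}. The escape of mass argument in \S\ref{sec:escape} is a condensed form of the one in \cite{Sh,DS}.

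\section{Preliminaries}\label{sec:prelim}
We write $f\asymp g$ if $f/g$ stays between two positive constants. Units $u,v$ are \emph{independent} if $\psi(u),\psi(v)$ span $\bR^3_0$. On this plane we use the norm
\[
\norm x=\max_i x_i-\min_i x_i .
\]

\begin{lemma}\label{lem:criterion}
Let $u,v$ be independent units of a totally real cubic order $\cO$ of discriminant $D$, and let $M$ be the largest of $\norm{\psi(u)}$, $\norm{\psi(v)}$, $\norm{\psi(uv)}$. If $8e^{2M/3}<\sqrt D$, then $-1,u,v$ generate $\cO^\times$.
\end{lemma}

\begin{proof}
The plane is tiled by triangles with vertices in $\bZ\psi(u)+\bZ\psi(v)$ and sides $\pm\psi(u),\pm\psi(v),\pm\psi(uv)$. A point of such a triangle has a barycentric coordinate which is at least $\frac13$, so it lies within $\frac23M$ of the corresponding vertex. Hence every unit is equivalent, modulo $\langle u,v\rangle$, to a unit $\alpha$ with $\norm{\psi(\alpha)}\le\frac23M$.

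Suppose $\alpha\ne\pm1$. Then $\alpha$ is irrational, so $\bZ[\alpha]$ has finite index in $\cO$. Number the conjugates so that $|\alpha_1|\ge|\alpha_2|\ge|\alpha_3|$. Comparing covolumes and using $|\alpha_1\alpha_2\alpha_3|=1$, we get
\[
\sqrt D\le\prod_{i<j}|\alpha_i-\alpha_j|\le8|\alpha_1^2\alpha_2|=8|\alpha_1/\alpha_3|=8e^{\norm{\psi(\alpha)}}\le 8e^{2M/3},
\]
contrary to the hypothesis.
\end{proof}

\section{Construction of cubic orders}

\subsection{A classical family}\label{sec:family}
Fix integers $n\ge1$ and $s_1,s_2,s_3$. For a large positive integer $t$ put
\[
a_i=s_i+i\cdot nt\quad(i=1,2,3),\qquad f(x)=(x+a_1)(x+a_2)(x+a_3)-1 .
\]
Thus the $a_i$ move apart while their residues modulo $n$ stay at our disposal. Let $\theta$ be a root of $f$ and let $u_i=\theta+a_i$. Since $u_1u_2u_3=1$, these are units of $\bZ[\theta]$. Set
\[
v_1=(-2,1,1),\qquad v_2=(1,-2,1),\qquad v_3=(1,1,-2).
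\]
Implied constants may depend on $n$ and the $s_i$, but not on $t$.

\begin{lemma}\label{lem:family}
For large $t$ the polynomial $f$ is irreducible with three real roots, and $-1,u_1,u_2$ generate $\bZ[\theta]^\times$. For a suitable numbering of the embeddings, $\psi(u_i)=(\log t)v_i+O(1)$.
\end{lemma}

\begin{proof}
An integer root of $f$ would express $1$ as a product of three distinct integers, so $f$ is irreducible. At the two points $-a_i\pm1$ the product $f+1$ takes large values of opposite signs. Hence $f$ has a real root $\theta_i$ within $1$ of $-a_i$, and we let $\sigma_i(\theta)=\theta_i$.

For $j\ne i$ we have $|\sigma_j(u_i)|=|\theta_j+a_i|\asymp t$. This gives the formula for $\psi(u_i)$, because its coordinates sum to zero. Also $|\theta_i-\theta_j|\asymp t$, so $\sqrt D\asymp t^3$. For the pair $u_1,u_2$, whose product is $u_3^{-1}$, we have $M=3\log t+O(1)$ and so $e^{2M/3}\asymp t^2$. Thus Lemma~\ref{lem:criterion} applies when $t$ is large.
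\end{proof}

\subsection{Passing to a suborder}\label{sec:sub}
In the ring $R=(\bZ/n\bZ)[\eps]/(\eps^2)$ one has $(1+x\eps)(1+y\eps)=1+(x+y)\eps$. So, given a homomorphism $\bZ[\theta]\to R$, a unit maps to a constant exactly when its exponents satisfy a linear congruence. We now choose the $s_i$ so as to prescribe that congruence. This requires a cube root modulo $n$, which is why we use the primes $5,11\equiv2\pmod3$.

\begin{theorem}\label{thm:sub}
Let $l>1$ be a power of $11$, let $m>1$ be a power of $5$, let $k\equiv1\pmod{55}$, and put $n=lm$. There are $s_1,s_2,s_3$ such that for all large $t$
\[
\cO_t=\bZ+\bZ n\theta+\bZ\theta^2
\]
is an order whose unit group is generated by $-1$, $\eta^m$ and $\eta^ku_1^l$, where $\eta=u_1/u_2$. As $t\to\infty$, the shape of its unit lattice tends to the class of $(k+l\rho)/m$.
\end{theorem}

\begin{proof}
Let $(c_1,c_2,c_3)=(k,\,k+l,\,-2k-l)$. This triple is $(1,2,-3)$ modulo $5$ and $(1,1,-2)$ modulo $11$, so each $c_i$ is invertible modulo $n$. The group $(\bZ/n\bZ)^\times$ has order $40n/55$, which is prime to $3$, so it contains an element $w$ with $w^3=c_1c_2c_3$. Choose $s_i\equiv w/c_i\pmod n$. Then in $R$ we have $a_1a_2a_3=1$ and $w\eps+a_i=a_i(1+c_i\eps)$, whence
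\[
f(w\eps)=(c_1+c_2+c_3)\eps=0 .
\]
So $\theta\mapsto w\eps$ defines a ring homomorphism $\varphi:\bZ[\theta]\to R$. The preimage of the subring $\bZ/n\bZ$ is $\cO_t$, which is therefore an order.

By Lemma~\ref{lem:family}, the units of $\bZ[\theta]$ are the elements $\pm\eta^pu_1^q$ with $p,q\in\bZ$. Since $\varphi(u_i)=a_i(1+c_i\eps)$,
\[
\varphi(\pm\eta^pu_1^q)=\pm a_1^{p+q}a_2^{-p}\,\bigl(1+(kq-lp)\eps\bigr).
\]
Such a unit thus lies in $\cO_t$ if and only if
\[
kq\equiv lp\pmod{lm},
\]
and then so does its inverse. As $k$ is prime to $l$, the congruence says that $q=lq'$ and $p\equiv kq'\pmod m$ for some integer $q'$. Its solutions $(p,q)$ are therefore spanned by $(m,0)$ and $(k,l)$, which gives the stated generators.

Finally, $v_1$ and $v_2$ have the same Euclidean length and meet at the angle $2\pi/3$, so a similarity $\bR^3_0\to\bC$ takes them to $1$ and $\omega$. By Lemma~\ref{lem:family},
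\[
\frac{\psi(\eta^m)}{\log t}\to m(1-\omega),\qquad\frac{\psi(\eta^ku_1^l)}{\log t}\to k(1-\omega)+l .
\]
The second limit divided by the first is $(k+l\rho)/m\in\bH$.
\end{proof}

\begin{example}
For $(k,l,m)=(1,11,5)$ we have $(c_1,c_2,c_3)=(1,12,-13)$ and $w=4$, and we may take $(s_1,s_2,s_3)=(4,37,42)$. Then $f\equiv x^3+28x^2\pmod{55}$. For large $t$, the units $(u_1/u_2)^5$ and $u_1^{12}/u_2$ are fundamental in $\bZ+55\bZ\theta+\bZ\theta^2$.
\end{example}

\subsection{The limit shapes}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Write a given $z\in\bH$ as $x+y\rho$ with $x\in\bR$ and $y>0$. Since $\log5/\log11$ is irrational, the positive multiples of $\log 5$ are dense modulo $\log 11$. Hence there are powers $l$ of $11$ and $m$ of $5$, tending to infinity, with $l/m\to y$. For each such pair choose $k\equiv1\pmod{55}$ with $|k-mx|\le55$. Then $(k+l\rho)/m\to z$. By Theorem~\ref{thm:sub} the classes of these points lie in $\overline\Omega$, and hence so does the class of $z$.
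\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Put $A=r\tilde a$ and $B=r\tilde b$. The imaginary part of $\gamma(r)$ has the sign of
\[
(1+A)(1+B+2A)-(1+2A)(A-B)=1+2A+2B+3AB>0 .
\]
So $\gamma(r)\in\bH$, and we have just shown that the class of every point of $\bH$ lies in $\overline\Omega$.
\end{proof}

\begin{remark}
In \cite{DGL25} density is proved in $\SL_2(\bR)/\SL_2(\bZ)$, that is, without dividing by rotations. This also follows from the above. Up to positive scalars, we have approximated every lattice $(1-\omega)(\bZ+\bZ z)$ with $z\in\bH$, that is, every lattice with a nonzero vector on the line $\bR(1-\omega)$. Any lattice acquires such a vector after an arbitrarily small rotation.
\end{remark}

\subsection{Full escape of mass}\label{sec:escape}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
Suppose $h_t=(x-j)q(x)$ with $j\in\bZ$. Then $(b-aj)\cdot a^2q(\frac ba)=\pm1$, so $|aj-b|=1$, and likewise $|cj-d|=1$. This leaves at most two values for $j$, and forces $|t|=|h(j)|$. So $h_t$ is irreducible for large $|t|$.

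As $h_t/t\to(ax-b)(cx-d)$, there are real roots $\theta_1\to\frac ba$ and $\theta_2\to\frac dc$. The sum of the roots shows that the third is $\theta_3=-act+O(1)$. Hence $\sqrt D\asymp t^2$. By the hypothesis on $h$, the elements $a\theta-b$ and $c\theta-d$ have norm $\pm1$, so they are units. Put $u=a\theta-b$, $v=(c\theta-d)^{-1}$ and $T=\log|t|$. Reading off two coordinates and using that all three sum to zero, we find
\[
\psi(u)=T(-1,0,1)+O(1),\qquad\psi(v)=T(0,1,-1)+O(1).
\]
Thus $M=2T+O(1)$, and for large $|t|$ Lemma~\ref{lem:criterion} shows that $-1,u,v$ generate $\bZ[\theta]^\times$. The vectors $(-1,0,1)$ and $(0,1,-1)$ form a basis of $\Lambda=\bZ^3\cap\bR^3_0$, which is similar to $\bZ[\omega]$. So the unit lattice is $S_t\Lambda$ for a linear map $S_t=T\cdot\mathrm{Id}+O(1)$, and the claim about shapes follows.

For $x\in\bR^3_0$ let $L_t(x)=\exp(\operatorname{diag}(S_tx))L_{\bZ[\theta]}$, and let $\delta_t(x)$ be the Euclidean length of its shortest nonzero vector. Multiplication by a unit preserves $\bZ[\theta]$, so translating $x$ by an element of $\Lambda$ changes $L_t(x)$ only by signs of coordinates, and translating by $2\Lambda$ does not change it. Hence $\delta_t$ is $\Lambda$-periodic, and $\mu_{\bZ[\theta]}$ is the image under $L_t$ of the Haar probability measure on $\bR^3_0/2\Lambda$. The shortest length is bounded below on compact subsets of $X$. By dominated convergence, it suffices to show that $\delta_t(x)\to0$ for almost every $x$.

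We may take $x$ to be of least Euclidean length in its class modulo $\Lambda$. Then $\norm x\le1$, since if $x_i-x_j>1$, subtracting $e_i-e_j$ would shorten $x$. Discarding a null set, we may assume $\norm x<1$. Now $3x_i=\sum_j(x_i-x_j)\le2\norm x$, so the vector of $L_t(x)$ coming from $1\in\bZ[\theta]$ gives
\[
\delta_t(x)=O\bigl(D^{-1/6}|t|^{\max_ix_i}\bigr)=O\bigl(|t|^{\frac23(\norm x-1)}\bigr)\to0 .\qedhere
\]
\end{proof}

\end{document}
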